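\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\HH{\mathfrak{H}}
\def\bF{\mathbf{F}}
\def\Ent{\mathcal{H}}
\def\Fis{\mathcal{J}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\op}[1]{\lVert#1\rVert_\mathrm{op}}\newcommand{\hs}[1]{\lVert#1\rVert_\mathrm{H.S.}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}.}

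\begin{document}
\title{Multivariate normal approximation on Wiener chaos:\\ dimension-free bounds in Fisher information and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the multivariate fourth moment theorem in Fisher information and in relative entropy, with constants that do not depend on the dimension. Let $\bF$ be a vector of multiple Wiener-It\^o integrals with identity covariance, and let $\Delta$ be the excess of $\EE|\bF|^4$ over its Gaussian value. If the components have a common order $q$ and $\Delta\le c_q$, then the relative Fisher information of $\bF$ is at most $C_q\Delta$. If they have arbitrary orders not exceeding $q$ and $\Delta<1/8$, then the relative entropy is at most $C^q\Delta$. The dependence on $\Delta$ is optimal. The main step towards the first bound is to show that the inverse Malliavin matrix has bounded moments up to the sharp order $c_q/\Delta$, uniformly in the dimension. This quantifies the superconvergence theorem of Herry, Malicet and Poly (2024), and is new already in dimension one. We give applications to (i) infinite sequences of multiple integrals, and (ii) the Breuer-Major theorem with a growing number of time points.
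\end{abstract}

\section{Introduction}

Let $N$ be a standard Gaussian vector in $\RR^m$, with density $\phi$, and let $\bF$ be a random vector in $\RR^m$ with density $p_\bF$. The {\bf relative entropy} and the {\bf relative Fisher information} of $\bF$ are
\[
\Ent(\bF|N):=\EE\log\frac{p_\bF}{\phi}(\bF),\qquad \Fis(\bF|N):=\EE\Big|\nabla\log\frac{p_\bF}{\phi}(\bF)\Big|^2 .
\]
Both are set equal to $+\infty$ when $\bF$ has no density, and so is $\Fis$ when the density is not weakly differentiable. They dominate the usual probability metrics. Writing $d_c$, $d_{TV}$ and $W_2$ for the convex, total variation and 2-Wasserstein distances, the inequalities of Pinsker, Talagrand and Gross give
\begin{equation}\label{e:chain}
\max\big\{4d_c^2,\ 4d_{TV}^2,\ W_2^2\big\}\le 2\,\Ent(\bF|N)\le \Fis(\bF|N).
\end{equation}

We are interested in vectors whose components are multiple Wiener-It\^o integrals. By the {\bf fourth moment theorem} \cite{nupe,pt,NR14}, such a vector with identity covariance is close in law to $N$ as soon as
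\begin{equation}\label{e:Delta}
\Delta=\Delta(\bF):=\EE|\bF|^4-\EE|N|^4
\end{equation}
is small. Quantitative work on this theorem has pursued two goals: to reach the strongest quantities in \eqref{e:chain}, and to control the dependence on $m$. The purpose of this paper is to achieve both at once, by bounding $\Ent$ and $\Fis$ by a multiple of $\Delta$ in which the dimension plays no role.

\smallskip

Section \ref{ss:mall} fixes the framework, and Sections \ref{ss:weak} and \ref{ss:fixed} review earlier bounds. Our results are stated in Section \ref{ss:main} and applied in Section \ref{ss:app}.

\smallskip

\noindent{\it Remark on notation.} We write $|\cdot|$ for the Euclidean or Hilbert norm of a vector or of a tensor. For matrices, $\op{\cdot}$, $\hs{\cdot}$ and $\|\cdot\|_{S_k}$ are the operator, Hilbert-Schmidt and Schatten norms, and $\preceq$ is the semidefinite order. Constants $c,C$ are positive and may change from one occurrence to the next. They {\it never} depend on $m$.

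\subsection{Elements of Malliavin calculus}\label{ss:mall}

All the facts below can be found in \cite{NP,NR14}. Let $X$ be an {\bf isonormal Gaussian process} over a real separable Hilbert space $\HH$. We denote by $I_q$ the {\bf multiple integral} of order $q$, by $\otimes_s$ the contraction of $s$ indices, by $D$ the {\bf Malliavin derivative}, by $\delta$ its adjoint, and by $L=-\delta D$ the Ornstein-Uhlenbeck generator, so that $LI_q(f)=-qI_q(f)$. For $v\in\mathbb D^{1,2}(\HH)$,
\begin{equation}\label{e:sk}
\EE\,\delta(v)^2\le \EE|v|^2+\EE|Dv|^2 .
\end{equation}
A Hilbert space valued polynomial $Y$ of degree at most $d$ in $X$ is {\bf hypercontractive}:
\begin{equation}\label{e:hyp}
(\EE|Y|^k)^{1/k}\le (k-1)^{d/2}(\EE|Y|^2)^{1/2},\qquad k\ge2 .
\end{equation}

We call $\bF=(F_1,\dots,F_m)$ an {\bf isotropic chaotic vector} of orders $q_1,\dots,q_m\ge 1$ if it has identity covariance and
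\[
F_i=I_{q_i}(f_i)/\sqrt{q_i!},\qquad f_i\in\HH^{\odot q_i}.
\]
A vector of multiple integrals with invertible covariance $\Sigma$ takes this form after multiplication by $\Sigma^{-1/2}$, because integrals of different orders are uncorrelated. The normalised {\bf Malliavin matrix} of $\bF$ is
\[
\Gamma(i,j):=\langle DF_i,DF_j\rangle_\HH/\sqrt{q_iq_j},
\]
and satisfies $\Gamma\succeq0$ and $\EE\Gamma=I$. Let $q=\max_iq_i$. One has $\Delta=\sum_{i,j}(\Cov(F_i^2,F_j^2)-2\delta_{ij})$, and the product formula gives (see \cite[Lemma 2.2 and proof of Theorem 4.3]{NR14})
\begin{equation}\label{e:NR}
\EE\hs{\Gamma-I}^2\le\Delta,\qquad \sum_{i,j,s}|f_i\otimes_sf_j|^2\le\Delta\le C_q\sum_{i,j,s}|f_i\otimes_sf_j|^2,
\end{equation}
where $s$ runs over the integers with $1\le s\le q_i\wedge q_j$ and $s<q_i\vee q_j$.

\subsection{Bounds on the Wasserstein and convex distances}\label{ss:weak}

The multivariate Malliavin-Stein method of \cite{NPR10}, combined with the estimates of \cite{NR14}, bounds the 1-Wasserstein distance by a multiple of $\sqrt\Delta$. Ledoux, Nourdin and Peccati \cite{LNP} proved a dimension-free inequality which yields $W_2(\bF,N)\le\sqrt\Delta$. For non-smooth test functions, Nourdin, Peccati and Yang \cite{NPY} obtained
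\begin{equation}\label{e:NPY}
d_c(\bF,N)\le 804\,m^{41/24}\sqrt\Delta ,
\end{equation}
and this estimate is our starting point. For sums of independent vectors, it has recently been shown that the convex distance obeys a Berry-Esseen bound with an absolute constant \cite{Ling}.

\subsection{Bounds on entropy and Fisher information in fixed dimension}\label{ss:fixed}

Unlike distances, $\Ent$ and $\Fis$ can be made infinite by a perturbation of arbitrarily small mass. Bounding them requires information on the rare configurations where $\Gamma$ is almost singular.

Nourdin, Peccati and Swan \cite{NPS} proved that $\Ent(\bF|N)=O(\Delta|\log\Delta|)$ along sequences with $\Delta\to0$ and with fixed dimension and orders. Linear bounds on $\Fis$ were obtained in \cite{NN,LNP} under the assumption that the Malliavin matrix has bounded negative moments. Herry, Malicet and Poly \cite{HMP} then discovered that this assumption holds automatically: for fixed $m$, fixed orders and fixed $p$, the quantity $\EE(\det\Gamma)^{-p}$ is bounded once $\Delta$ is small enough. This is their {\bf superconvergence} theorem. The threshold on $\Delta$ is not explicit, and its quantification is raised as a problem in \cite{HMP}, already for $m=1$. See \cite{CCL} for optimal rates in Sobolev norms in fixed dimension.

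When $m$ grows, bounds on $\Ent$ or $\Fis$ are available for particular models, such as Wishart matrices \cite{BG} and their tensor analogues \cite{DK}. We know of no such bound for general chaotic vectors.

\subsection{Main results: dimension-free bounds}\label{ss:main}

The question we answer is the following: {\it does $\Delta$ alone control the right-hand side of \eqref{e:chain}, however large $m$ is?}

\begin{theorem}\label{t:fisher}
For every $q\ge2$ there exist $c_q,C_q>0$ with the following property. For every $m\ge1$ and every isotropic chaotic vector $\bF$ in $\RR^m$ whose components all have order $q$,
\[
\Delta\le c_q\quad\Longrightarrow\quad \Fis(\bF|N)\le C_q\,\Delta .
\]
\end{theorem}

This follows from an estimate on the smallest eigenvalue of the Malliavin matrix, which is the core of the paper.

\begin{theorem}\label{t:neg}
For every $q\ge2$ there exists $c_q>0$ with the following property. For every $p\ge1$, every $m\ge1$ and every isotropic chaotic vector $\bF$ in $\RR^m$ whose components all have order $q$,
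\[
\Delta\le c_q/p\quad\Longrightarrow\quad \EE\op{\Gamma^{-1}}^{p}\le C_{p,q},
\]
where $C_{p,q}<\infty$ depends only on $p$ and $q$.
\end{theorem}

For the entropy we can treat components of different orders, with an absolute threshold.

\begin{theorem}\label{t:ent}
There is an absolute constant $C$ such that, for every $m\ge1$ and every isotropic chaotic vector $\bF$ in $\RR^m$ of orders at most $q$,
\[
\Delta<1/8\quad\Longrightarrow\quad \Ent(\bF|N)\le -\EE\log\det\Gamma\le C^q\,\Delta .
\]
\end{theorem}

Theorem \ref{t:ent} removes both the logarithm and the dependence on $m$ from the bound of \cite{NPS}. By \eqref{e:chain}, it also replaces the power of $m$ in \eqref{e:NPY} by a constant depending on $q$. Its first inequality is a special case of the following statement, which does not involve Wiener chaos.

\begin{proposition}\label{p:logdet}
Let $Q$ be a positive definite $m\times m$ matrix, and let $N_Q$ be centered Gaussian with covariance $Q^{-1}$. Let $Y$ be a square-integrable random vector in $\RR^m$ and $\tau\succeq0$ an integrable random matrix such that
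\begin{equation}\label{e:stein}
\EE\langle QY,\nabla\psi(Y)\rangle=\EE\Tr\big(\tau\,\nabla^2\psi(Y)\big)
\end{equation}
for all $\psi\in C^2(\RR^m)$ with bounded Hessian. Then
\[
\Ent(Y|N_Q)\le\EE\big[\Tr\tau-m-\log\det\tau\big].
\]
\end{proposition}

\begin{remark}\label{r:main}
(a) Appendix \ref{s:opt} shows that the linear dependence on $\Delta$ and the order $1/p$ of the threshold in Theorem \ref{t:neg} are optimal, and that some smallness assumption on $\Delta$ is necessary.

(b) For $m=1$ and $q\ge2$, where $\Delta=\EE F^4-3$, our arguments also give, with no assumption on $\Delta$,
\begin{equation}\label{e:cf}
|\EE e^{itF}|\le(1+\Delta t^2)^{-c_q/\Delta},\qquad t\in\RR .
\end{equation}
Hence $F$ has a density of class $C^k$ whenever $k+1<2c_q/\Delta$.

(c) We do not know whether Theorem \ref{t:fisher} holds for components of different orders, nor whether our constants can be chosen independent of $q$.
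\end{remark}

The proof of Theorem \ref{t:neg} does not use the induction on $q$ of \cite{HMP}. We first prove a small-ball estimate for a single direction of $\RR^m$, with a sharp exponent. We then show that directions with a large small-ball probability form a set of low metric entropy. This allows us to shrink a net of candidate null vectors of $\Gamma$ repeatedly, until it is empty. A regularity lemma for tensors provides an initial net whose size does not depend on $m$.

\subsection{Applications}\label{ss:app}

\noindent\underline{\it Infinite sequences}. Since no constant depends on $m$, one can let $m=\infty$.

\begin{corollary}\label{c:1}
Let $(F_i)_{i\ge1}$ be an orthonormal sequence of multiple integrals of orders between $1$ and $q$, such that $\Delta_\infty:=\sum_{i,j\ge1}(\Cov(F_i^2,F_j^2)-2\delta_{ij})<1/8$. Then the law of $(F_i)_{i\geq 1}$ is absolutely continuous with respect to that of an i.i.d.\ standard Gaussian sequence, with relative entropy at most $C^q\Delta_\infty$.
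\end{corollary}

\noindent\underline{\it The Breuer-Major theorem with many time points}. Let $(G_k)_{k\in\ZZ}$ be a centered stationary Gaussian sequence with covariance $\rho$, where $\rho(0)=1$ and $\sum_k|\rho(k)|<\infty$. Let $\varphi=\sum_{a\in\mathcal A}\varphi_aH_a$, where $\mathcal A$ is a finite non-empty set of positive integers, $\varphi_a\ne0$, and $H_a$ is the $a$th Hermite polynomial. For $n=mb$, split $\{1,\dots,n\}$ into consecutive blocks $T_1,\dots,T_m$ of length $b$, and set
\[
\mathbf V=\Big(\frac1{\sqrt b}\sum_{k\in T_i}\varphi(G_k)\Big)_{1\le i\le m}.
\]
For fixed $m$, this vector is asymptotically Gaussian \cite{BM}, and \cite{NPY} gives rates in the convex distance for more general $\varphi$. We let $m$ grow with $n$.

\begin{corollary}\label{c:2}
Assume that $\sum_k\rho(k)^a>0$ for every $a\in\mathcal A$, which is automatic if $\varphi$ is even. There is $C=C(\rho,\varphi)$ such that, whenever $m^2\le n/C$, the covariance matrix $\Sigma$ of $\mathbf V$ is invertible and
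\begin{itemize}
\item[i)] $\Ent(\Sigma^{-1/2}\mathbf V|N)\le Cm^2/n$;
\item[ii)] $\Fis(\Sigma^{-1/2}\mathbf V|N)\le Cm^2/n$ if $\varphi=H_q$ with $q\ge2$.
\end{itemize}
\end{corollary}

The rate $m^2/n$ is attained for independent $G_k$ and $\varphi=H_2$; see Appendix \ref{s:opt}.

\smallskip

Theorems \ref{t:fisher} and \ref{t:neg} are proved in Sections \ref{pf:fisher} and \ref{pf:neg}, Proposition \ref{p:logdet} and Theorem \ref{t:ent} in Sections \ref{pf:logdet} and \ref{pf:ent}, and the corollaries in Section \ref{pf:cor}.

\section{Proofs}

\subsection{Proof of Theorem \ref{t:fisher}}\label{pf:fisher}

We assume Theorem \ref{t:neg}, and take $c_q\le1$ so small that $\EE\op{\Gamma^{-1}}^8\le C_q$. We use the classical representation of the score as a divergence, as in \cite{NN,LNP}, arranged so that no power of $m$ appears.

Define the random operator $B:\RR^m\to\HH$ by
\begin{equation}\label{e:B}
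B\theta=q^{-1/2}D\langle\theta,\bF\rangle ,
\end{equation}
so that $\Gamma=B^TB$ and $\delta(Be_j)=\sqrt qF_j$. Put $A=\Gamma-I$ and $W=\Gamma^{-1}-I=-\Gamma^{-1}A$. Since $A$ has degree at most $2q-2$, \eqref{e:hyp} and \eqref{e:NR} show that the Hilbert-Schmidt norms of $A$, $DA$ and $LA$ are bounded in every $L^k(\Omega)$ by $C_{k,q}\sqrt\Delta$. View $DB$ as an operator from $\RR^m$ to $\HH^{\otimes2}$. From $LB=-(q-1)B$ we get $(DB)^TDB=(q-1)\Gamma+\frac12LA$. Hence $\op{B}$ and $\op{DB}$ are bounded in every $L^k(\Omega)$ by $C_{k,q}$. Moreover,
\begin{align*}
\hs{BW}&\le\op{B}\op{\Gamma^{-1}}\hs{A},\\
\hs{D(BW)}&\le\op{DB}\op{\Gamma^{-1}}\hs{A}+\op{B}\op{\Gamma^{-1}}^2\hs{DA}.
\end{align*}
By H\"older's inequality, both right-hand sides have second moment at most $C_q\Delta$.

The fields $u_j=q^{-1/2}B\Gamma^{-1}e_j$ belong to $\mathbb D^{1,2}(\HH)$, as one sees by replacing $\Gamma^{-1}$ with $(\Gamma+\eta I)^{-1}$ and letting $\eta\to0$ by dominated convergence. They satisfy $\langle DF_i,u_j\rangle=\delta_{ij}$, so $\EE\,\partial_j\psi(\bF)=\EE[\psi(\bF)\delta(u_j)]$ for $\psi\in C_c^\infty(\RR^m)$. Therefore $\bF$ has a density in $W^{1,1}(\RR^m)$, and $\partial_j\log p_\bF(\bF)=-\EE[\delta(u_j)|\bF]$. By Jensen's inequality and \eqref{e:sk},
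\[
\Fis(\bF|N)\le\sum_{j=1}^m\EE(\delta(u_j)-F_j)^2=\frac1q\sum_{j=1}^m\EE\,\delta(BWe_j)^2\le C_q\Delta .\eqno\square
\]

\subsection{Proof of Theorem \ref{t:neg}}\label{pf:neg}

In this subsection $\Delta\le1$, and constants depend only on $q$ and on their subscripts.

We may assume that $\HH=\RR^n$. Indeed, project the kernels on the tensor powers of increasing finite-dimensional subspaces exhausting $\HH$, and orthonormalise them. Then $\Delta$ and $\Gamma$ converge, and Fatou's lemma applies after halving $c_q$.

Thus $f_1,\dots,f_m$ are orthonormal symmetric tensors in $(\RR^n)^{\otimes q}$. We write $f_\theta=\sum_i\theta_if_i$, so that \eqref{e:B} reads $B\theta=I_{q-1}(f_\theta)/\sqrt{(q-1)!}$, one index being left free. It suffices to prove that, if $\Delta\le c/p$ and $\eps\le\eps_0(p,q)$, then
\begin{equation}\label{e:goal}
\PP\Big(\min_{|\theta|=1}|B\theta|\le\eps\Big)\le C_p\,\eps^{3p}.
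\end{equation}

\step{Step 1 (a norm on tensors)} We identify tensors with multilinear forms. The letters $y,y_1,y_2,\dots$ denote independent standard Gaussian vectors in $\RR^n$, and $\xi$ a standard Gaussian vector in $\RR^m$. For a tensor $h$ of order $d\ge2$ and a non-empty proper subset $S$ of its $d$ indices, the {\it flattening} $h^S$ is the matrix whose rows are labelled by the indices in $S$ and whose columns are labelled by the others. Set
\[
[h]:=\max_S\|h^S\|_{S_4},\qquad \sr(h):=|h|^4/[h]^4\quad(h\neq0).
\]
Then $[\,\cdot\,]$ is a norm, and $\sr$ is a scale-invariant `stable rank'.

For a family $g=(g_1,\dots,g_m)$ of symmetric tensors of order $q$ and for $1\le s\le q$, let $\sigma_s(g)=\sum_iM_iM_i^T$, where $M_i$ is $g_i$ written as an $n^s\times n^{q-s}$ matrix. We use the same notation for a single tensor. Then $\sigma_s(g_\theta)\preceq\sigma_s(g)$ for $|\theta|=1$, and for two such families
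\begin{equation}\label{e:trace}
\sum_{i,j}|g_i\otimes_sh_j|^2=\Tr\big(\sigma_s(g)\sigma_s(h)\big).
\end{equation}
In particular, \eqref{e:NR} gives $\hs{\sigma_s(f)}^2\le\Delta$ for $s\le q-1$.

For matrices $M_a$ and independent standard Gaussian variables $\gamma_a$, Wick's formula and the inequality $\Tr(M_aM_b^TM_aM_b^T)\le\hs{M_aM_b^T}^2$ give
\[
\EE\Big\|\sum_a\gamma_aM_a\Big\|_{S_4}^4\le\Big\|\sum_aM_aM_a^T\Big\|_{\rm H.S.}^2+2\Big\|\sum_aM_a^TM_a\Big\|_{\rm H.S.}^2 .
\]
Apply this to each flattening. If $h$ has order $3\le d\le q$, and $h(y)$ is obtained by inserting $y$ in one of its arguments, we get
\begin{equation}\label{e:contract}
\EE\,[h(y)]^4\le C[h]^4 .
\end{equation}
We also get the second of the following bounds, the first one being a consequence of $\sigma_s(f_\theta)\preceq\sigma_s(f)$:
\begin{equation}\label{e:mean}
\sup_{|\theta|=1}[f_\theta]^4\le\Delta,\qquad \EE\,[f_\xi]^4\le C\Delta .
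\end{equation}

\step{Step 2 (small balls in one direction)} Put $r=q-1$. For a tensor $h$ of order $q$, define
\[
Z_h=|h(y_1,\dots,y_r,\cdot)|^2,\qquad \Phi(h)=-\log\EE e^{-Z_h/2}=-\log\EE e^{ih(y_1,\dots,y_q)} .
\]
This is a Gaussian version of the analytic rank of Gowers and Wolf \cite{GW}. Part (i) of the next lemma is modelled on Lovett's subadditivity theorem over finite fields \cite{Lovett}. Part (ii) is an analogue of Janson's inequality \cite{Janson}, and is likewise proved by differentiating a Laplace transform.

\begin{lemma}\label{l:janson}
For tensors $h\neq0$ and $h'$ of order $q$,
\begin{itemize}
\item[(i)] $\Phi\big((h-h')/\sqrt2\big)\le\Phi(h)+\Phi(h')$;
\item[(ii)] $\Phi(h)\ge c\,\sr(h)\log\big(1+|h|^2/\sr(h)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\mathcal G$ be the class of mixtures of the functions $x\mapsto e^{-\langle x,Sx\rangle/2}$, $S\succeq0$. Since $\det(I+S+S')\le\det(I+S)\det(I+S')$, any two members of $\mathcal G$ are non-negatively correlated under the Gaussian measure. After integration in $y_1,\dots,y_{s-1}$, the function $e^{-Z_h/2}$ belongs to $\mathcal G$ as a function of $y_s$. Integrating one variable at a time, we obtain $\EE e^{-(Z_h+Z_{h'})/2}\ge\EE e^{-Z_h/2}\,\EE e^{-Z_{h'}/2}$. It remains to note that $Z_{(h-h')/\sqrt2}\le Z_h+Z_{h'}$.

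(ii) Write $Z=Z_h$. For $t>0$, let $\EE_t$ be the expectation under the law of $(y_1,\dots,y_r)$ tilted by $e^{-tZ/2}$. For each $s$ we have $Z=\langle y_s,S_sy_s\rangle$, where $S_s\succeq0$ depends on the other variables. Under the tilted law, and given these variables, $y_s$ is centered Gaussian with covariance $(I+tS_s)^{-1}=:I-P_s$. As $0\preceq P_s\preceq I$,
\begin{equation}\label{e:P}
\EE_t\hs{P_s}^2\le\EE_t\Tr P_s=t\,\EE_tZ .
\end{equation}
Moreover, $\EE_t\psi\le\EE\psi$ for every polynomial $\psi$ that is convex in each $y_s$ separately. Indeed, since the conditional covariance of $y_1$ is at most $I$, the expectation $\EE_t\psi$ can only increase if $\psi$ is replaced by its standard Gaussian average in $y_1$. This average is again separately convex, and one continues with $y_2,\dots,y_r$.

For $0\le s\le r$, let $h_s$ be the tensor of order $s+1$ obtained by inserting $y_{s+1},\dots,y_r$ in the corresponding arguments of $h$. Thus $|h_0|^2=Z$ and $h_r=h$. For $s\ge1$ we have $|h_{s-1}|^2=\langle y_s,V_sy_s\rangle$, where $V_s=h_s^{\{s\}}(h_s^{\{s\}})^T$ does not depend on $y_s$ and has trace $|h_s|^2$. Therefore
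\[
\EE_t|h_s|^2-\EE_t|h_{s-1}|^2=\EE_t\Tr(V_sP_s).
\]
The polynomial $\hs{V_s}^2=\|h_s^{\{s\}}\|_{S_4}^4$ is separately convex, so $\EE_t\hs{V_s}^2\le\EE[h_s]^4\le C[h]^4$ by \eqref{e:contract}. Summing over $s$, and using the Cauchy-Schwarz inequality with \eqref{e:P}, we find
\[
|h|^2-\EE_tZ\le C[h]^2\sqrt{t\,\EE_tZ}.
\]
So either $\EE_tZ\ge|h|^2/2$ or $t\,\EE_tZ\ge c\sr(h)$. In both cases $\EE_tZ\ge c|h|^2/(1+t|h|^2/\sr(h))$. We conclude from $\Phi(h)=\frac12\int_0^1\EE_tZ\,dt$.
\end{proof}

We pass from multilinear forms to multiple integrals by Weyl differencing. Let $h$ be symmetric of order $d$. Then $I_d(h)$ is a polynomial in a standard Gaussian vector $x$, with leading part $h(x,\dots,x)$. Write $x=(x_1+\dots+x_d)/\sqrt d$ with independent standard Gaussian $x_s$, and apply the Cauchy-Schwarz inequality once in each $x_s$. This replaces the phase by its mixed difference between $x_s$ and an independent copy $x_s'$, $s=1,\dots,d$, which equals $d!\,d^{-d/2}h(x_1-x_1',\dots,x_d-x_d')$. Hence
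\begin{equation}\label{e:weyl}
|\EE e^{iI_d(h)}|^{2^d}\le\EE\exp\big(i\,d!\,(2/d)^{d/2}\,h(y_1,\dots,y_d)\big).
\end{equation}
Take $d=r$ and $h=f_\theta(\cdot,\dots,\cdot,y_q)/\sqrt{r!}$, and average over $y_q$ using Jensen's inequality. With $a=\sqrt{r!}\,(2/r)^{r/2}$, we obtain
\begin{equation}\label{e:lap}
\EE e^{-|B\theta|^2/2}\le\exp\big(-2^{-r}\Phi(af_\theta)\big),\qquad\theta\in\RR^m .
\end{equation}
The function $u\mapsto u\log(1+T/u)$ is increasing for every $T>0$. So \eqref{e:weyl} with $d=q$, Lemma \ref{l:janson}(ii) and the bound $\sr(f_1)\ge1/\Delta$ also prove \eqref{e:cf}; none of these uses $\Delta\le1$.

\step{Step 3 (there are few bad directions)} For $\eta>0$ and $\lambda\ge1$, let
\[
\mathcal S(\eta,\lambda)=\big\{\theta\in\RR^m:\ |\theta|=1,\ \PP(|B\theta|\le\eta)\ge e^{-\lambda}\big\}.
\]

\begin{lemma}\label{l:pack}
There is $K=K(q)\ge2$ such that, for $\eta\le1/K$ and $\lambda\ge1$:
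\begin{itemize}
\item[(i)] $\mathcal S(\eta,\lambda)$ is empty if $K\Delta\lambda<\log(1/\eta)$;
\item[(ii)] $\mathcal S(\eta,\lambda)$ can be partitioned into at most $\exp\big(K\sqrt{\Delta\lambda\log(1/\eta)}\big)$ sets of diameter at most $K\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mathcal S=\mathcal S(\eta,\lambda)$. If $\theta\in\mathcal S$, then $\EE e^{-\lambda|B\theta|^2/\eta^2}\ge e^{-2\lambda}$, and \eqref{e:lap} gives $\Phi(a\sqrt{2\lambda}f_\theta/\eta)\le2^q\lambda$. Let $v\ne0$ be a difference of two points of $\mathcal S\cup\{0\}$. By Lemma \ref{l:janson}(i), $\Phi(a\sqrt\lambda f_v/\eta)\le2^{q+1}\lambda$. By Lemma \ref{l:janson}(ii), the number $u=\sr(f_v)/\lambda$ satisfies
\[
u\log\Big(1+\frac{a^2|v|^2}{\eta^2u}\Big)\le C .
\]
The left-hand side is increasing in $u$. If $|v|\ge K_0\eta$ with $K_0=K_0(q)\ge2$ large enough, this forces $u\le1$, and then $u\le C/\log(|v|/\eta)$. In other words,
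\begin{equation}\label{e:diff}
|v|\ge K_0\eta\quad\Longrightarrow\quad [f_v]^4\ge\frac c\lambda\,|v|^4\log\frac{|v|}\eta .
\end{equation}
Taking $v\in\mathcal S$ and using the first bound in \eqref{e:mean} proves (i).

For (ii) we use the dual Sudakov inequality \cite[Section 3.3]{LT}: for any norm $\|\cdot\|$ on $\RR^m$ and any $t>0$, the Euclidean unit ball is covered by at most $\exp(C(\EE\|\xi\|)^2/t^2)$ balls of $\|\cdot\|$-radius $t$. We apply it to $\|v\|=[f_v]$, for which $(\EE\|\xi\|)^2\le C\sqrt\Delta$ by \eqref{e:mean}.

Let $d_j=2^{j-1}K_0\eta$ for $j\ge1$. A subset of $\mathcal S$ of Euclidean diameter at most $d_{j+1}$ is covered by at most $\exp(C_\kappa\sqrt{\Delta\lambda/j})$ balls of $\|\cdot\|$-radius $\kappa d_j(j/\lambda)^{1/4}$. If $\kappa=\kappa(q)$ is small enough, \eqref{e:diff} shows that two points of $\mathcal S$ in the same ball are at Euclidean distance at most $d_j$. Start from an index $j_0\le C\log(1/\eta)$ with $d_{j_0+1}\ge2$, and descend to $j=1$. We obtain a partition of $\mathcal S$ into sets of diameter at most $K_0\eta$. The logarithm of their number is at most $C\sum_{j\le j_0}\sqrt{\Delta\lambda/j}\le C\sqrt{\Delta\lambda\log(1/\eta)}$.
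\end{proof}

\step{Step 4 (a regularity lemma)} A tensor has {\it partition rank} at most $k$ if it is a sum of at most $k$ tensors, each of which has a flattening of rank one.

\begin{lemma}\label{l:rank}
If $w$ and $h$ have order $d$, where $2\le d\le q$, and $w$ has partition rank at most $k$, then $|\langle w,h\rangle|\le Ck^{1/4}|w|\,[h]$.
\end{lemma}

\begin{proof}
If some flattening of $w$ has rank at most $k$, the claim follows from H\"older's inequality for Schatten norms. This covers $d=2$. Let $d\ge3$. Write $w$ as a sum of at most $k$ products of two factors, and let $E\subset\RR^n$ be spanned by those factors which involve the first index alone. Split $w=w'+w''$ by projecting the first index on $E$ and on $E^\perp$. The flattening $(w')^{\{1\}}$ has rank at most $k$, so the claim holds for $w'$. Inserting $y$ in the first argument of $w''$ gives a tensor of order $d-1$ and partition rank at most $k$. By induction and \eqref{e:contract},
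\[
|\langle w'',h\rangle|=|\EE\langle w''(y),h(y)\rangle|\le Ck^{1/4}\big(\EE|w''(y)|^2\big)^{1/2}\big(\EE[h(y)]^2\big)^{1/2}\le Ck^{1/4}|w|\,[h].\qedhere
\]
\end{proof}

The next statement is in the spirit of the regularity lemmas for Gaussian polynomials, see e.g.\ \cite{DS}. What matters here is that the bound is polynomial and independent of $m$.

\begin{lemma}\label{l:reg}
For $\alpha\in(0,1)$, there is an orthogonal projection $\Pi$ of the space of symmetric tensors of order $q$ such that the family $g_i=f_i-\Pi f_i$ satisfies
\[
\op{\sigma_s(g)}\le\alpha\quad(1\le s\le q-1),\qquad\text{and}\qquad\sum_i|\Pi f_i|^2\le C/\alpha .
\]
\end{lemma}

\begin{proof}
Given tensors $v_1,\dots,v_k$ of orders between $1$ and $q-1$, let $\Pi_k$ be the projection on the span of the symmetrisations of all products $v_l\otimes w$ of order $q$, with $\Pi_0=0$. Every element of this span has partition rank at most $q!\,k$. Lemma \ref{l:rank}, applied to $|\Pi_kf_\xi|^2=\langle\Pi_kf_\xi,f_\xi\rangle$, gives $|\Pi_kf_\xi|\le Ck^{1/4}[f_\xi]$. By \eqref{e:mean},
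\begin{equation}\label{e:energy}
\sum_i|\Pi_kf_i|^2=\EE|\Pi_kf_\xi|^2\le C\sqrt k .
\end{equation}
Let $g_i=f_i-\Pi_kf_i$, and suppose that $\op{\sigma_s(g)}>\alpha$ for some $s\le q-1$. Choose a unit tensor $v_{k+1}$ of order $s$ with $\langle v_{k+1},\sigma_s(g)v_{k+1}\rangle>\alpha$. Since the $g_i$ are symmetric,
\[
\sum_i\big(|\Pi_{k+1}f_i|^2-|\Pi_kf_i|^2\big)=\sum_i|\Pi_{k+1}g_i|^2\ge\sum_i\sup_{|w|=1}\langle g_i,v_{k+1}\otimes w\rangle^2>\alpha .
\]
After $k$ such steps, \eqref{e:energy} gives $k\alpha\le C\sqrt k$. So the procedure stops with $\sqrt k\le C/\alpha$, and we take $\Pi=\Pi_k$.
\end{proof}

\step{Step 5 (removing the dimension)}

\begin{lemma}\label{l:net}
For $\eps\le\eps_0(q)$ there is a deterministic set $\mathcal N_0$ of at most $\exp(\eps^{-9})$ unit vectors with the following property. For every $p\ge1$, outside an event of probability at most $C_p\eps^{3p}$, every unit vector $\theta$ with $|B\theta|\le\eps$ lies within distance $13\eps$ of a point of $\mathcal N_0$.
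\end{lemma}

\begin{proof}
Apply Lemma \ref{l:reg} with $\alpha=\eps^8$, and set $\widetilde B\theta=I_{q-1}(g_\theta)/\sqrt{(q-1)!}$. Let $M$ be the Gram matrix of $(\Pi f_i)_i$. Then $0\preceq M\preceq I$, $\Tr M\le C/\alpha$, and
\[
\EE\widetilde B^TB=\EE\widetilde B^T\widetilde B=I-M .
\]
By the product formula, each of $\widetilde B^TB-(I-M)$ and $\widetilde B^T\widetilde B-(I-M)$ is a linear combination, with coefficients depending only on $q$, of the matrices
\[
Y=\big(I_{2q-2s}(g_i\otimes_sh_j)\big)_{i,j\le m},\qquad1\le s\le q-1,\quad h\in\{f,g\}.
\]
We use the following standard bound, which results from Gaussian decoupling \cite[Section 4.2]{dlPG} and the iterated non-commutative Khintchine inequality \cite{LP,HP}. For $k\ge2$,
\begin{equation}\label{e:nck}
\EE\|Y\|_{S_k}^k\le C_k\max_{\mathsf Y}\|\mathsf Y\|_{S_k}^k ,
\end{equation}
where $\mathsf Y$ runs over those flattenings of the array $\sum_{\mathsf c}g_i(\mathsf a,\mathsf c)h_j(\mathsf b,\mathsf c)$ in which $i$ is a row index and $j$ is a column index. Here $\mathsf a$ and $\mathsf b$ are multi-indices of length $q-s$, and $\mathsf c$ has length $s$.

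Let $\mathsf Y$ have rows $(i,\mathsf a_1,\mathsf b_1)$ and columns $(j,\mathsf a_2,\mathsf b_2)$, where $\mathsf a=(\mathsf a_1,\mathsf a_2)$ and $\mathsf b=(\mathsf b_1,\mathsf b_2)$. We claim that $\op{\mathsf Y}\le\alpha^{1/4}$. If the family $h$ is written as a matrix with $t\ge1$ tensor indices on one side, and with $j$ and the remaining indices on the other, then its operator norm is $\op{\sigma_t(h)}^{1/2}$. This is at most $1$ in all cases (for $t=q$, because the Gram matrix of $h$ is at most $I$). It is at most $\sqrt\alpha$ if $h=g$ and $t<q$. There are three cases.
\begin{itemize}
\item If $\mathsf a_1$ is non-empty, $\mathsf Y$ is the composition of $h:(j,\mathsf b_2)\to(\mathsf b_1,\mathsf c)$ and $g:(\mathsf a_2,\mathsf c)\to(i,\mathsf a_1)$, each tensored with an identity. So $\op{\mathsf Y}\le\sqrt\alpha$.
\item If $\mathsf a_1$ is empty and $\mathsf b_1$ is not, $\mathsf Y$ is similarly the composition of $g:\mathsf a\to(i,\mathsf c)$ and $h:(j,\mathsf b_2,\mathsf c)\to\mathsf b_1$. Again $\op{\mathsf Y}\le\sqrt\alpha$.
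\item If both are empty, \eqref{e:trace} gives $\op{\mathsf Y}^2=\sup_{|\theta|=1}\Tr(\sigma_s(g_\theta)\sigma_s(h))$. The matrix $\sigma_s(g_\theta)$ has trace at most $1$ and operator norm at most $\alpha$. So this supremum is at most $\alpha$ if $h=g$, and at most $\sqrt{\alpha\Delta}$ if $h=f$.
\end{itemize}
This proves the claim. Next, $\sigma_s(g)\preceq2\sigma_s(f)+2\sigma_s(\Pi f)$ gives $\hs{\sigma_s(g)}\le C/\alpha$, so $\hs{\mathsf Y}^2\le C/\alpha^2$ by \eqref{e:trace}. By \eqref{e:nck} and Markov's inequality,
\[
\PP(\op{Y}>c\eps)\le C_k\,\eps^{-k}\alpha^{(k-2)/4}\alpha^{-2}=C_k\,\eps^{k-20}.
\]
Take $k=3p+20$. Outside an event of probability at most $C_p\eps^{3p}$, we then have $\op{\widetilde B}\le2$ and $\op{\widetilde B^TB-(I-M)}\le\eps$.

In that case, $|\theta|=1$ and $|B\theta|\le\eps$ imply $|(I-M)\theta|\le3\eps$. Let $E$ be spanned by the eigenvectors of $M$ with eigenvalue greater than $1/2$, so that $\dim E\le C\eps^{-8}$. Then $\theta$ is within $6\eps$ of $E$, and hence within $12\eps$ of the unit sphere of $E$. We take for $\mathcal N_0$ an $\eps$-net of this sphere with at most $(3/\eps)^{\dim E}$ points.
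\end{proof}

\step{Step 6 (shrinking the net)} Let $K$ be as in Lemma \ref{l:pack}, assume that $\Delta\le1/(50K^2p)$, and put $\ell=\log(1/\eps)$. Since $\op{B}^2\le1+\hs{\Gamma-I}$, \eqref{e:hyp} with $k=3p\ell$ gives
\[
\PP(\op{B}>R)\le\eps^{3p},\qquad R^2:=1+e\,(3p\ell)^{q-1}.
\]
Define
\[
\lambda_k=8p\ell\,\eps^{-9/2^k},\qquad\eta_k=14R\,(2KR)^k\eps,\qquad J=\lceil\log_2(9\ell)\rceil .
\]
Then $\lambda_{k+1}^2=8p\ell\lambda_k$ and $\lambda_J\le8ep\ell$. Also $\log(\eta_J/\eps)\le C_p(\log\ell)^2$. So, for $\eps\le\eps_0(p,q)$, we have $\eps\le\eta_k\le\sqrt\eps\le1/K$ for all $k\le J$.

For $0\le k\le J$, let $\mathcal N_{k+1}$ contain one point from each set of the partition of $\mathcal S(\eta_k,\lambda_k)$ given by Lemma \ref{l:pack}(ii). Since $K\sqrt{\Delta\lambda_k\ell}\le\lambda_{k+1}/2$, we have $\#\mathcal N_k\le e^{\lambda_k/2}$ for $k\ge1$. The same holds for $k=0$ by Lemma \ref{l:net}. Moreover $K\Delta\lambda_J<\ell/2\le\log(1/\eta_J)$, so $\mathcal N_{J+1}$ is empty by Lemma \ref{l:pack}(i).

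Let $\Omega_k$ be the event that $\op{B}\le R$ and $|B\theta|\le\eta_k$ for some $\theta\in\mathcal N_k$. If this $\theta$ belongs to $\mathcal S(\eta_k,\lambda_k)$, then it is within $K\eta_k$ of $\mathcal N_{k+1}$, and $\Omega_{k+1}$ occurs. Each of the other points of $\mathcal N_k$ contributes a probability less than $e^{-\lambda_k}$. Hence
\[
\PP(\Omega_k)\le e^{-\lambda_k/2}+\PP(\Omega_{k+1})\le\eps^{4p}+\PP(\Omega_{k+1}),\qquad 0\le k\le J.
\]
As $\Omega_{J+1}$ is empty, $\PP(\Omega_0)\le(J+1)\eps^{4p}$. By Lemma \ref{l:net}, the probability in \eqref{e:goal} is at most $C_p\eps^{3p}+\PP(\op{B}>R)+\PP(\Omega_0)$. This proves \eqref{e:goal}, and Theorem \ref{t:neg} follows. \qed

\subsection{Proof of Proposition \ref{p:logdet}}\label{pf:logdet}

We insert a Brenier potential in \eqref{e:stein}. The argument adapts the transport proofs of the logarithmic Sobolev inequality by Cordero-Erausquin \cite{CE} and of Serre's determinant inequality \cite{Serre}. See \cite{Fathi} for another link between optimal transport and positive Stein matrices.

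We may assume that $\EE\log\det\tau>-\infty$. Take $N_Q$ independent of $(Y,\tau)$. By Gaussian integration by parts, the pair $(Y+\sqrt\eps N_Q,\ \tau+\eps I)$ also satisfies \eqref{e:stein}. This substitution increases the claimed bound by at most $m\eps$, and relative entropy is lower semicontinuous under weak convergence. So we may assume that $Y$ has a smooth, positive and bounded density $p_Y$. In particular, $\log p_Y(Y)$ is integrable.

Let $g\propto e^{-V}$, with $V(x)=\frac12\langle Qx,x\rangle$, be the density of $N_Q$. By Brenier's theorem and Caffarelli's regularity theory (see \cite{CEF}), there is a convex $\psi\in C^2(\RR^m)$ such that $Y'=\nabla\psi(Y)$ has density $g$, and $p_Y=g(\nabla\psi)\det\nabla^2\psi$. By convexity of $V$,
\begin{align}
\Ent(Y|N_Q)&=\EE\big[\log\det\nabla^2\psi(Y)+V(Y)-V(Y')\big]\notag\\
&\le\EE\big[\log\det\nabla^2\psi(Y)+\langle QY,Y\rangle-\langle QY,Y'\rangle\big].\label{e:MA}
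\end{align}
Applying \eqref{e:stein} to $|x|^2/2$ gives $\EE\langle QY,Y\rangle=\EE\Tr\tau$. Next, the Moreau envelopes
\[
\psi_\eta(x)=\inf_z\big\{\psi(z)+|x-z|^2/(2\eta)\big\}
\]
are convex and $C^2$, have bounded Hessians, and satisfy $|\nabla\psi_\eta|\le|\nabla\psi|$. Their first and second derivatives converge pointwise to those of $\psi$ as $\eta\to0$. Apply \eqref{e:stein} to $\psi_\eta$, and use dominated convergence on the left and Fatou's lemma on the right. This gives $\EE\langle QY,Y'\rangle\ge\EE\Tr(\tau\nabla^2\psi(Y))$. Finally, for positive definite matrices,
\[
\Tr(\tau\nabla^2\psi)\ge m+\log\det\tau+\log\det\nabla^2\psi .
\]
Substituting these three relations in \eqref{e:MA} proves the proposition. \qed

\subsection{Proof of Theorem \ref{t:ent}}\label{pf:ent}

\step{Step 1 (the Stein identity)} Let $Q=\mathrm{Diag}(q_1,\dots,q_m)$ and $Y=Q^{-1/2}\bF$. Then $q_iY_i=\delta(DY_i)$ and $\langle DY_i,DY_j\rangle=\Gamma(i,j)$. Duality and the chain rule give \eqref{e:stein} with $\tau=\Gamma$. Set
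\[
A=\Gamma-I,\qquad U=\Tr A-\log\det(I+A)\in[0,\infty].
\]
Relative entropy is invariant under invertible linear maps, so Proposition \ref{p:logdet} yields $\Ent(\bF|N)\le\EE U=-\EE\log\det\Gamma$.

It remains to bound $\EE U$. The Carbery-Wright inequality \cite{CW} would bring in the degree of $\det\Gamma$, which is proportional to $m$. In the spirit of \cite{NSV}, we use instead the growth of the determinant as an entire function.

\step{Step 2 (complex rotations)} Let $X'$ be an independent copy of $X$. Denote by $A(t)$ and $U(t)$ the functionals $A$ and $U$ evaluated at the isonormal process $X\cos t+X'\sin t$. Then $t\mapsto A(t)$ has a version which is a trigonometric polynomial of degree at most $2q$, and thus extends to $t\in\mathbb C$. Expanding it in Fourier series,
\[
M:=\frac12\sup_{t\in\mathbb C,\,|t|\le4}\hs{A(t)}^2\le C^q\int_0^{2\pi}\hs{A(t)}^2\,dt .
\]
So $(\EE M^2)^{1/2}\le C^q\Delta$, by \eqref{e:hyp} and \eqref{e:NR}.

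The function $\chi(t)=\det(I+A(t))e^{-\Tr A(t)}$ is entire. We have $|(1+z)e^{-z}|\le e^{|z|^2/2}$, and the squared moduli of the eigenvalues of $A(t)$ sum to at most $\hs{A(t)}^2$. Hence $u:=M-\log|\chi|$ is non-negative on the disc $|t|\le4$, and $u(t)\ge U(t)$ for real $t$.

Let $\Omega'=\{\op{A}\le1/2\}$, so that $\PP(\Omega')\ge1-4\Delta\ge1/2$. On $\Omega'$ we have $U(0)\le\hs{A}^2$, and so $u(0)\le3M$. By the Poisson-Jensen formula,
\[
u=u_0+\sum_zg(\cdot,z),\qquad g(t,z)=\log\Big|\frac{16-\bar zt}{4(t-z)}\Big|,
\]
where $u_0\ge0$ is harmonic in the open disc and $z$ runs over the zeros of $\chi$ in it. Harnack's inequality gives $u_0\le3u_0(0)$ on $[-2,2]$. Also $\|g(\cdot,z)\|_{L^2(-2,2)}\le Cg(0,z)$. For $|z|\ge3$ this follows from Harnack's inequality, and for $|z|<3$ it holds because the left-hand side is bounded and $g(0,z)\ge\log(4/3)$. Consequently,
\begin{equation}\label{e:PJ}
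\mathbf 1_{\Omega'}\int_{-2}^2U(t)^2\,dt\le CM^2 .
\end{equation}

\step{Step 3 (reverse hypercontractivity)} Borell's inequality \cite{Borell} states that $\EE[\Psi_1(X)\Psi_2(X'')]\ge\|\Psi_1\|_{p_1}\|\Psi_2\|_{p_2}$ for non-negative functionals $\Psi_1,\Psi_2$, whenever $X$ and $X''$ are isonormal processes with correlation $\varrho\in[0,1]$, $p_1,p_2\in(0,1)$ and $(1-p_1)(1-p_2)\ge\varrho^2$. For $t\in[\pi/3,\pi/2]$ we may take $\varrho=\cos t$ and $p_1=p_2=1/2$, which gives
\[
\EE\big[\mathbf 1_{\Omega'}U(t)^2\big]\ge\PP(\Omega')^2(\EE U)^2\ge\tfrac14(\EE U)^2 .
\]
Integrating over these $t$ and using \eqref{e:PJ}, we obtain $\EE U\le C(\EE M^2)^{1/2}\le C^q\Delta$. \qed

\subsection{Proof of Corollaries \ref{c:1} and \ref{c:2}}\label{pf:cor}

The terms of the series defining $\Delta_\infty$ are non-negative \cite{NR14}. The relative entropy of two laws on $\RR^{\mathbb N}$ is the supremum of the relative entropies of their finite-dimensional marginals. So Corollary \ref{c:1} follows from Theorem \ref{t:ent}.

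We turn to Corollary \ref{c:2}. Write $G_k=X(e_k)$ with $\langle e_k,e_l\rangle=\rho(k-l)$. Then $\mathbf V=\sum_a\varphi_a\mathbf V^a$, where $V_i^a=I_a(h_i^a)$ and $h_i^a=b^{-1/2}\sum_{k\in T_i}e_k^{\otimes a}$. Let $\Sigma_a$ be the covariance matrix of $\mathbf V^a$, and let $v_a=a!\sum_k\rho(k)^a>0$. Bounding the operator norm by the largest absolute row sum,
\[
\op{\Sigma_a-v_aI}\le2a!\sum_k|\rho(k)|\min(1,|k|/b).
\]
The right-hand side tends to $0$ as $b\to\infty$, and the condition $m^2\le n/C$ implies $b\ge C$. So $\Sigma_a\succeq\frac12v_aI$ if $C$ is large enough. In particular, $\Sigma=\sum_a\varphi_a^2\Sigma_a$ is invertible, and $\bF=(\Sigma_a^{-1/2}\mathbf V^a)_{a\in\mathcal A}$ is an isotropic chaotic vector.

For $a,a'\in\mathcal A$, $1\le s\le a'$ and $s<a$,
\[
\sum_{i,j}|h_i^a\otimes_sh_j^{a'}|^2\le\frac1{b^2}\sum_{k,l,k',l'=1}^n|\rho(k-l)\rho(k'-l')\rho(k-k')|\le\frac{m^2}n\Big(\sum_k|\rho(k)|\Big)^3 .
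\]
Applying $\Sigma_a^{-1/2}$ and $\Sigma_{a'}^{-1/2}$ in the indices $i$ and $j$ multiplies the left-hand side by at most $4/(v_av_{a'})$. By \eqref{e:NR}, $\Delta(\bF)\le C'm^2/n$ with $C'=C'(\rho,\varphi)$. Item ii) now follows from Theorem \ref{t:fisher}. For item i), note that $\Sigma^{-1/2}\mathbf V$ is the image of $\bF$ under a linear map which sends a standard Gaussian vector to $N$. Relative entropy does not increase under a map, and Theorem \ref{t:ent} concludes the proof. \qed

\appendix
\section{Discussion of optimality}\label{s:opt}

Let $G_1,G_2,\dots$ be independent standard Gaussian variables. For $q\ge2$, set
\[
S_b=(q!\,b)^{-1/2}\sum_{k=1}^bH_q(G_k),
\]
so that $\Delta(S_b)=\kappa_q/b$ with $\kappa_q>0$.

\medskip

\noindent\underline{\it The rate}. Let $q$ be even, so that $\EE H_q(G_1)^3>0$. A Taylor expansion shows that $|{\rm Im}\,\EE e^{iS_b}|\ge c_qb^{-1/2}$ for large $b$. By \eqref{e:chain}, $\Ent(S_b|N)\ge c_q/b$. If $\bF$ consists of $m$ independent copies of $S_b$, then $\Delta$ and $\Ent$ are both multiplied by $m$. So, for all $m$ and all $b\ge b_0(q)$,
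\[
\Fis(\bF|N)\ge2\Ent(\bF|N)\ge c_q\,\Delta(\bF),\qquad\Delta(\bF)=\kappa_q\,m/b .
\]
Thus the bounds of Theorems \ref{t:fisher} and \ref{t:ent} are attained, up to constants, in every dimension. Since $m/b=m^2/n$, so are those of Corollary \ref{c:2}. Particular sequences may of course converge faster.

\medskip

\noindent\underline{\it The range of negative moments}. For $S_b$ one has $\Gamma=((q-1)!\,b)^{-1}\sum_{k\le b}H_{q-1}(G_k)^2$. Since $H_{q-1}$ has a real zero, $\PP(\Gamma\le\eps^2)\ge c_{q,b}\,\eps^b$ for $\eps\le1$. So $\EE\Gamma^{-p}=\infty$ as soon as $p\ge b/2$, that is, as soon as $\Delta\ge\kappa_q/(2p)$. The threshold in Theorem \ref{t:neg} is therefore optimal, up to the value of $c_q$.

\medskip

\noindent\underline{\it The smallness assumption}. The vector $\big(H_2(G_1)/\sqrt2,\ H_2(G_2)/\sqrt2,\ G_1G_2\big)$ is an isotropic chaotic vector whose law is carried by a surface in $\RR^3$. Its relative entropy is infinite, although $\Delta$ is finite.

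\end{document}
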